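# The Dividing Line for Regular Motion in the Modified Harmonic Oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

The border of regular motion is determined for the prolate harmonic oscillator with axis ratio $b$ and a term $-\lambda\hbar\omega\,\vec l^{\,2}$. Heiss and Nazmitdinov placed it at $\lambda E/\hbar\omega\simeq 1/(4b^2)$ on empirical grounds and at $1/(2b^2)$ by averaging. We prove that the controlling variable, uniformly in the deformation, is $\kappa=(b^2-1)\lambda E/\hbar\omega$. Invariant tori fill the low angular momentum region as $\kappa\to0$, and the fraction of orbits which remain there vanishes as $\kappa\to\infty$. For strong deformation the transition is obtained explicitly. The two earlier values are its end points, and between them the regular fraction is $(1/2\kappa-1)^2$. We also find the exact confinement energy for every deformation and azimuthal quantum number, and a closed formula for the number of electrons in the long-lived levels below it.

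## 1 Introduction

The valence electrons of an alkali cluster move almost independently in a common mean field, and the bunching of their levels produces magic numbers [1]. Clusters with open shells gain energy by deforming. A simple mean field which accounts for this is the modified harmonic oscillator (MHO), devised by Nilsson for nuclei [2] and carried over to clusters by Clemenger [3]. Two of its features become important at large particle number: the Hamiltonian is unbounded from below, and its computed orbits can be chaotic.

Heiss and Nazmitdinov [4] studied orbits in a meridian plane numerically. They saw strong chaos set in when the bounded part of phase space becomes connected with the unbounded part. With Radu they reported that the onset depends markedly on the deformation [5]. In [6] they proposed a scaling law, for which they obtained two values,

$$\lambda E\simeq\frac{\hbar\omega}{4b^2}\qquad\text{and}\qquad\lambda E\simeq\frac{\hbar\omega}{2b^2}.\tag{1}$$

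The first was read off computed spectra and the second came from averaging. The factor of two was attributed to the approximation and to quantum effects. They concluded that larger clusters can retain shell structure only at smaller deformation.

Later semiclassical work has concentrated on periodic orbits and their bifurcations [7], while the unphysical states of the MHO are removed by truncation or damping [8]. We know of no published proof of a law like (1), nor of a determination of how much of phase space is regular. There is also an evident difficulty: both lines stay at finite energy for $b\to1$, where the model is integrable.

In the present paper we replace (1) by proved statements about the three-dimensional problem. Section 2 gives the exact confinement energy. Section 3 contains the main results, a scaling law valid for all $b>1$ and the profile of the transition at strong deformation. Section 4 gives the corresponding restriction on the particle number. The tools are established ones: the theory of Kolmogorov, Arnold and Moser (KAM), Arnold's idea of applying it to adiabatic invariants [9], Conley's transit orbits and Agmon's estimates.

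## 2 General properties of the model

We take $b>1$ and $\lambda>0$. The Hamiltonian of [6] is

$$H=\frac{\vec p^{\,2}}{2m}+\frac{m\omega^2}{2}\Big(\varrho^2+\frac{z^2}{b^2}\Big)-\lambda\hbar\omega\,\vec l^{\,2},\tag{2}$$

where $\hbar\vec l$ is the angular momentum. We measure length in units of $\sqrt{\hbar/2\lambda m\omega}$, time in units of $b/\omega$ and energy in units of $\hbar\omega/2\lambda b^2$. Then

$$H=\tfrac12\vec p^{\,2}+V-\tfrac12L^2,\qquad V=\tfrac12(b^2\varrho^2+z^2),\qquad \vec L=\vec x\times\vec p=h\vec l,\tag{3}$$

with $L=|\vec L|$ and the effective Planck constant $h=2\lambda b$. We use the parameters

$$\beta=b^2-1,\qquad \eta=2H=\frac{4b^2\lambda E}{\hbar\omega},\qquad \kappa=\frac{\beta\eta}{4b^2}=\frac{(b^2-1)\lambda E}{\hbar\omega}.\tag{4}$$

The lines (1) are $\eta=1$ and $\eta=2$.

Write $\vec x=(X,z)$ and $\vec p=(P,p_z)$, with $\varrho=|X|$ and $r=|\vec x|$. The conserved component of $\vec L$ is $M=L_z=h\Lambda$, where $\Lambda=l_z$. The equations of motion are

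$$\dot{\vec x}=\vec p-\vec L\times\vec x,\qquad \dot{\vec p}=-\vec x-\beta X-\vec L\times\vec p,\qquad \dot{\vec L}=-\beta\,\vec x\times X.\tag{5}$$

The derivative of $\vec x^{\,2}+\vec p^{\,2}$ is $-2\beta X\cdot P$, so solutions exist for all times. They satisfy

$$\dot r=p_r,\qquad \ddot r=\frac{L^2}{r^3}-\frac{2V}{r},\qquad \frac{d}{dt}(zp_z)=p_z^2(1-\varrho^2)+z^2(|P|^2-1).\tag{6}$$

The kinetic energy $(\vec p^{\,2}-L^2)/2$ is positive definite only for $r<1$. We call this region *the ball*.

At fixed $M$ the effective potential factorizes. Inserting $L^2=(zp_\varrho-\varrho p_z)^2+M^2r^2/\varrho^2$ into (3) gives

$$2H=T+\eta_c(M)-U,\qquad \eta_c(M)=1+\beta M^2,\qquad U=\Big(1-\frac{M^2}{\varrho^2}\Big)(1-2V).\tag{7}$$

Here $T=p_\varrho^2+p_z^2-(zp_\varrho-\varrho p_z)^2\ge(1-r^2)(p_\varrho^2+p_z^2)$. For $|M|<1/b$ we call the region $\varrho>|M|$, $2V<1$ *the lens*. For $M=0$ it is the whole ellipsoid $2V<1$.

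**Theorem 1.** *Let $|\Lambda|<1/(2\lambda b^2)$. An orbit which starts in the lens stays there for all times if its energy is below*

$$E_c(\Lambda)=\hbar\omega\Big[\frac1{4\lambda b^2}+(b^2-1)\lambda\Lambda^2\Big].\tag{8}$$

*At every energy slightly above $E_c(\Lambda)$, an open set of orbits which start in the lens leaves the ball.*

*Proof.* The energy (8) corresponds to $\eta=\eta_c(M)$. In the lens $r^2\le2V<1$, so $T\ge0$ and $U\ge\eta_c-\eta>0$. Since $U$ vanishes on the boundary, the orbit cannot reach it.

For $M=0$ the second claim follows from the orbit along the $z$-axis, whose amplitude is $\sqrt\eta$.

Now let $M\neq0$. The corners $\varrho=|M|$, $z=\pm\sqrt{1-b^2M^2}$ of the lens lie inside the ball and are non-degenerate saddles of $U$. They are therefore saddle-centres of the reduced flow. At $\eta=\eta_c$ the accessible part of the closed ball consists of the closed lens and two caps $\varrho\le|M|$, $2V\ge1$, which meet it only at the corners.

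One unstable branch of a corner enters its cap. It cannot pass through the corner again, because it would be at rest there. In the cap $|P|\ge|M|/\varrho\ge1$ and $0<z^2\le1$, so (6) gives

$$\frac d{dt}(zp_z)\ge(1-M^2)(zp_z)^2 .$$

The quantity $zp_z$ tends to zero as $t\to-\infty$. It does not vanish identically, since (6) would then force $p_z=p_\varrho=0$. If the branch stayed in the closed ball, $zp_z$ would thus become positive and diverge in finite time. This is impossible, so the branch leaves the closed ball.

Slightly above the energy of a saddle-centre, an open set of orbits passes through the neck. These orbits enter and leave a fixed neighbourhood arbitrarily close to the stable and unstable branches when the excess energy is small [10]. By continuity, those which pass from the lens to the cap leave the ball. ∎

For $\Lambda=0$, Eq. (8) is the energy at which the phase space was seen to open in [4], and it coincides with the first line in (1). As $|\Lambda|$ grows, the threshold rises to $\eta=2-1/b^2$, where the lens shrinks to a circle. The second line in (1) is the large-$b$ limit of this end point.

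We shall also need the Liouville measure in polar coordinates. Let $\vec n=\vec x/r$ have polar angle $\vartheta$, and put $\omega_n^2=1+\beta\sin^2\vartheta$. The energy shell is

$$p_r^2+L^2/r^2+\omega_n^2r^2=\eta+L^2 .$$

For fixed $\vec n$ and $\vec L\perp\vec n$ this is a closed curve, parametrized by $0\le\alpha<\pi$:

$$r^2=\frac{\eta+L^2}{2\omega_n^2}(1+w\cos2\alpha),\qquad rp_r=-\frac{\eta+L^2}{2\omega_n}\,w\sin2\alpha .\tag{9}$$

Here $w=\sqrt{1-y^2}$, and the curve exists when $y=2\omega_nL/(\eta+L^2)\le1$. Since $d^3x\,d^3p=dr\,dp_r\,d^2n\,d^2L$, the measure on the shell is

$$\omega_n^{-1}\,d\alpha\,d^2n\,d^2L .\tag{10}$$

## 3 Classical treatment

We call an orbit *regular* if, after elimination of the azimuth, it is quasi-periodic on an invariant two-torus. We use the KAM theorem in the following form [11].

**(K)** *Let exact area preserving analytic maps converge, uniformly in a complex neighbourhood of a closed annulus, to $(\phi,I)\mapsto(\phi+g(I),I)$, where $g$ is analytic and not constant. Then invariant curves close to circles, carrying quasi-periodic motion, cover the annulus except for a set whose area tends to zero.*

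The finitely many zeros of $g'$ are dealt with by removing small neighbourhoods of them. Return maps on an energy shell are exact. If (K) applies to powers of a return map, the orbits through the invariant curves are regular.

In [6] the regular states near $b=1$ are delimited by $\lambda l<1/2$. Accordingly, let $\mathcal S$ be the part of the shell with $L<1$, that is $\lambda l<1/(2b)$, and normalize its Liouville measure to one. Let $f_+$ be the measure of the points whose forward orbits stay in $\mathcal S$. Let $f_-\le f_+$ be the inner measure of those among them which are regular.

**Theorem 2.** *Uniformly in $b>1$ and $E>0$,*

$$f_-\to1\quad\text{as }\kappa\to0,\qquad\qquad f_+\to0\quad\text{as }\kappa\to\infty .$$

*For bounded $b$ one has $f_+=O(\kappa^{-1/4})$.*

The proof uses a surface of section which will also serve for Theorem 3. Put $\epsilon=1/b$, $\xi=bX$, $\tau=bt$ and $\nu=\xi\wedge P=bM$. Then

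$$2H=|\xi|^2+|P|^2+z^2+p_z^2-L^2,\qquad L^2=|zP-\epsilon p_z\xi|^2+\epsilon^2(\xi\wedge P)^2,\tag{11}$$

and

$$\frac{d}{d\tau}(\xi,P)=(\partial_PH,-\partial_\xi H),\qquad \frac{d}{d\tau}(z,p_z)=\epsilon\,(\partial_{p_z}H,-\partial_zH).$$

At fixed $\eta$ and $\nu$, let $\Pi$ be the return map to the surface where $p_\varrho$ passes through zero from above. It preserves $dz\,dp_z$. Wherever the crossing is transversal, $\Pi$ is analytic in the parameters, including $\epsilon=0$, where it is the identity.

*Proof of Theorem 2.* It suffices to treat sequences of parameters, and we may pass to subsequences. Five cases then cover all possibilities.

**(a) $\kappa\to0$ with $\eta$ bounded away from zero.** Then $\beta\to0$ and $\beta\eta\to0$, and we may assume that $1/\eta$ converges.

Here we take the section at the maxima of $r$, which is $\alpha=0$ in (9). On it $(\vec n,\vec L)$ are canonical coordinates on the cotangent bundle of the sphere. Regard $\vec x/\sqrt\eta$, $\vec p/\sqrt\eta$ and $\vec L$ as independent variables. The equations (5) then contain the parameters only through $\beta$ and $\beta\eta$.

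Where $w>0$, the initial data are analytic in $\beta$ and $1/\eta$. The crossing is transversal there, because the derivative of $\vec x\cdot\vec p/\eta$ equals $-(1+L^2/\eta)w$. Hence the return map converges on complex neighbourhoods of compact subsets of the limiting domain $w>0$.

In the limit $\vec L$ is constant, and the motion is that of an isotropic oscillator seen from a frame rotating with angular velocity $\vec L$. The return time is $\pi$. At fixed $M$ and for $L>|M|$, the angle $\psi$ of $\vec n$ from the ascending node is conjugate to $L$. The limiting map is

$$(\psi,L)\mapsto(\psi+\pi(1-L),\,L),$$

so (K) applies. Between returns $L$ changes by $O(\beta\eta)$, so the tori stay in $\mathcal S$. By (10), the unnormalized measure of $\mathcal S$ tends to $\pi$ times that of the limiting domain of the section. Exhausting this domain by compact sets and integrating over $M$ gives $f_-\to1$.

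**(b) $\eta\to0$ with $\eta/(1-\epsilon)\to0$.** On $\mathcal S$ the condition $y\le1$ gives $2L\le\eta+L$, so $L\le\eta$ and $\mathcal S$ is invariant. Divide $\xi,P,z,p_z$ by $\sqrt\eta$, and let $\nu$ and $L$ refer to the new variables. The shell becomes

$$J+I-\tfrac12\eta L^2=\tfrac12,\qquad J=\tfrac12(|\xi|^2+|P|^2),\qquad I=\tfrac12(z^2+p_z^2).$$

It tends to the unit sphere with its uniform measure. By dominated convergence it is enough to treat almost every fixed $\nu$.

Let $\sigma=\sqrt{J^2-\nu^2}$. For $\eta=0$, an orbit which starts on the section has

$$|\xi|^2=J+\sigma\cos2\tau,\qquad |P|^2=J-\sigma\cos2\tau,\qquad \xi\cdot P=-\sigma\sin 2\tau,$$

$$z-ip_z=\sqrt{2I}\,e^{i(\phi+\epsilon\tau)}.$$

With the transverse phase as time, the reduced Hamiltonian is $-\epsilon J=\epsilon(I-\frac12-\frac12\eta L^2)$. On compact subsets of $0<I<\frac12-|\nu|$, first order perturbation theory therefore gives

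$$\Pi=R\circ(\mathrm{id}+\epsilon\eta\,\mathcal X_K)+O(\epsilon\eta^2),\qquad K=-\frac12\int_0^\pi L^2\,d\tau .\tag{12}$$

Here $R$ advances $\phi$ by $\pi\epsilon$, and $\mathcal X_K$ is the Hamiltonian vector field of $K$. The integral is taken along the unperturbed orbit with $J=\frac12-I$. The remainder carries a factor $\epsilon$ because $\Pi$ is the identity at $\epsilon=0$.

Since $L^2$ is at most quadratic in $(z,p_z)$ and even, $K=K_0+K_2$, where $K_2$ contains only $e^{\pm2i\phi}$ and

$$K_0=-\frac\pi2\Big[(1+\epsilon^2)\,I\big(\tfrac12-I\big)+\epsilon^2\nu^2\Big].$$

As $|e^{2\pi i\epsilon}-1|\ge2\pi\epsilon(1-\epsilon)$, the equation $\chi\circ R-\chi=\epsilon\eta K_2$ has a solution $\chi=O(\eta/(1-\epsilon))=o(1)$. Conjugation by the time-one map of $\chi$ turns $\Pi$ into

$$R\circ(\mathrm{id}+\epsilon\eta\,\mathcal X_{K_0})+o(\epsilon\eta).$$

Along a subsequence, the $[1/\epsilon\eta]$-th power of this map converges to $(\phi+\mathrm{const}+K_0'(I),I)$. Since $K_0''=\pi(1+\epsilon^2)\ne0$, (K) applies.

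**(c) $\eta\to0$ with $(1-\epsilon)/\eta\to c/2<\infty$.** Eq. (12) still holds, and now $\epsilon\to1$. At $\epsilon=1$, $L^2$ is constant along the unperturbed orbits and equals $\nu^2+2I(J-\sigma\cos2\phi)$. Hence the $2[1/2\eta]$-th power of $\Pi$ converges to the time-one map of the Hamiltonian $-\pi\Phi/2$, where

$$\Phi=cI+2I(J-\sigma\cos2\phi),\qquad J=\tfrac12-I .\tag{13}$$

To apply (K) we must show that the period of this flow is not constant on any annulus of closed orbits.

Let $\nu\ne0$, and regard $(I,2\phi)$ as cylindrical coordinates on a sphere with poles $I=0$ and $J=|\nu|$. The first pole is the minimum $\Phi=0$. Near the second, $\Phi$ is analytic in the Cartesian coordinates $\sqrt{J-|\nu|}\,(\cos2\phi,\sin2\phi)$ and has non-zero gradient. Any other critical point has $\cos2\phi=\pm1$.

- For $\cos2\phi=1$, $\Phi=I\,(c+2\nu^2/(J+\sigma))$ has a positive derivative in $I$.
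- For $\cos2\phi=-1$, $\Phi=I\,(c+2J+2\sigma)$ is strictly concave in $I$.

The only other critical point is therefore the maximum. The level curves form a single family, and the enclosed area $\mathcal A(\Phi)$ is analytic throughout it. The period is proportional to $\mathcal A'$.

Put $a=1+c$, $q=\sqrt{1-4\nu^2}$ and $D=a-q\cos2\phi$. Then $\Phi=ID+2I^2(q^{-1}\cos2\phi-1)+O(I^3)$. Solving for $I$ and integrating over $\phi$ gives

$$\mathcal A''(0)=4\int_0^{2\pi}\frac{1-q^{-1}\cos2\phi}{D^3}\,d\phi=\frac{4\pi\,(2a^2+q^2-3a)}{(a^2-q^2)^{5/2}} .$$

The integral follows by differentiating $\int D^{-1}d\phi=2\pi(a^2-q^2)^{-1/2}$ with respect to $a$ and $q$. The result vanishes for at most one value of $|\nu|$. Thus (K) applies for almost every $\nu$, and $f_-\to1$.

**(d) $\kappa\to\infty$ with $b$ bounded.** Then $\eta\to\infty$. On $\mathcal S$ we have $\vec x^{\,2}+\vec p^{\,2}\le2\eta$ and $|\dot{\vec x}|\le2\sqrt\eta$, so (5) gives $|\ddot{\vec L}|\le6\beta\eta$. Suppose an orbit stays in $\mathcal S$ for the time $(\beta\eta)^{-1/2}$. By Taylor's formula its initial point satisfies

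$$|\dot{\vec L}|=\beta r^2|\sin\vartheta\cos\vartheta|\le5\sqrt{\beta\eta}.$$

Eq. (9) implies $r^2\ge\eta\cos^2\alpha/(2b^2)$. Therefore

$$\cos^2\alpha\,|\sin\vartheta\cos\vartheta|\le5b/\sqrt\kappa .$$

For fixed $\vartheta$ this holds on a fraction at most $(5b/\sqrt\kappa)^{1/2}|\sin\vartheta\cos\vartheta|^{-1/2}$ of the $\alpha$-interval. The last factor is integrable over the sphere. By (10), $f_+=O(\kappa^{-1/4})$.

**(e) $\kappa\to\infty$ with $b\to\infty$.** Again $\eta\to\infty$. Let $\mathcal C$ be the set of points whose forward orbits stay in $\mathcal S$. It is invariant up to a null set, so the time derivative of $zp_z$ integrates to zero over it.

With $Y=zP-p_zX$, this derivative is $p_z^2-z^2+|Y|^2+2p_zX\cdot Y$. On $\mathcal S$ we have $|Y|<1$ and $2|p_z|\varrho\le(\eta+1)/b$. Hence

$$\int_{\mathcal C}p_z^2\le\int_{\mathcal S}z^2+\frac{\eta+1}b .\tag{14}$$

For given $\vec n$, the allowed $\vec L$ fill a disc of radius $\ell_n\le1$. This radius does not increase with $\omega_n$, and it equals one for $\omega_n\le\eta/2$. By (10), $\omega_n$ is distributed on $[1,b]$ with weight $\ell_n^2\,d\omega_n/|\cos\vartheta|$. Since $z^2\le(\eta+1)\cos^2\vartheta/\omega_n^2$,

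$$\int_{\mathcal S}z^2\le\frac{\eta+1}{\min(b,\eta/2)-1}.$$

The right side of (14) is therefore $o(\eta)$.

It remains to show that $p_z$ is rarely small. We have $rp_z=rp_r\cos\vartheta+(\vec L\times\vec n)_z$. By (9), the inequality $|p_z|<s\sqrt\eta$ confines $w\cos\vartheta\sin2\alpha$ to an interval of length $4s$ which depends only on $(\vec n,\vec L)$. The corresponding fraction of the $\alpha$-interval is at most $C\sqrt{s/(w|\cos\vartheta|)}$, with an absolute constant $C$.

For $\eta\ge2$ one has $\partial\log y/\partial\log L\ge1/3$, so $y\le(L/\ell_n)^{1/3}$. The mean of $w^{-1/2}$ over each disc is thus bounded by an absolute constant. The density $\ell_n^2/\omega_n$ of $\vec n$ decreases towards the equator, so the mean of $|\cos\vartheta|^{-1/2}$ is at most its spherical mean, which is 2.

With (14) we obtain $f_+\le C'\sqrt s+o(1)/s^2$ for every $s>0$. Hence $f_+\to0$. ∎

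Theorem 2 shows that neither line in (1) is the border of regular motion near the spherical shape. At any fixed $\lambda E$, however far above these lines, $f_-\to1$ as $b\to1$. The energy at which the tori in $\mathcal S$ are lost grows like $\hbar\omega/[\lambda(b^2-1)]$.

We turn to strong deformation, where the transition can be computed. Orbits are now counted as they cross the equatorial plane. Let $\Sigma$ be the part of the shell with $z=0$, $p_z>0$ and $\varrho<1$, equipped with the flux measure $d^2X\,d^2P$.

**Theorem 3.** *Fix $\eta>0$ and let $b\to\infty$, so that $\kappa\to\eta/4$. The fraction of $\Sigma$ occupied by regular orbits which stay in the ball tends to*

$$F(\eta)=\begin{cases}1,&\eta\le1,\\[2pt] \Big(\dfrac2\eta-1\Big)^2=\Big(\dfrac{\hbar\omega}{2b^2\lambda E}-1\Big)^2,&1\le\eta\le2,\\[6pt] 0,&\eta\ge2.\end{cases}\tag{15}$$

*The fraction occupied by orbits which leave the ball before they return to the equatorial plane tends to $1-F(\eta)$.*

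*Proof.* At $\epsilon=0$, Eq. (11) describes a transverse oscillator with frozen $(z,p_z)$. Its frequency and action are

$$\Omega=\sqrt{1-z^2},\qquad J=\frac{\eta-z^2-p_z^2}{2\Omega}.$$

For $|z|<1$ and $J>|\nu|$ the section is crossed transversally after each interval $\pi/\Omega$ in $\tau$. The mean of $|P|^2$ over this interval is $J/\Omega$. On compact sets we therefore have

$$\Pi(z,p_z)=(z,p_z)+\frac{\epsilon\pi}\Omega\Big(p_z,\,-z+\frac{zJ}\Omega\Big)+O(\epsilon^2).\tag{16}$$

The first order term is $\epsilon$ times the vector field of the Hamiltonian $-\pi J$. So $O(1/\epsilon)$ iterates follow that flow with error $O(\epsilon)$, and $\Pi^{[1/\epsilon]}$ converges to its time-one map.

The level curves are

$$p_z^2=\eta-z^2-2J\Omega=(\Omega-J)^2+\eta-1-J^2 .\tag{17}$$

Those which meet $z=0$ with $p_z>0$ have $J<\eta/2$. Define $J_0$ to be $0$, $\sqrt{\eta-1}$ and $\eta/2$, respectively, in the three ranges of (15). By (17), a curve with $J>J_0$ turns back at $\Omega=J+\sqrt{1+J^2-\eta}$ and is closed. A curve with $J<J_0$ has $p_z>0$ all the way to $z=1$, where $p_z^2=\eta-1$.

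*Closed curves.* The period is proportional to

$$\Theta(J)=\oint\frac{\Omega\,dz}{p_z},$$

which is minus the derivative of the enclosed area with respect to $J$. It is not constant, for the following reasons.

- If $1<\eta<2$, then $\Theta$ diverges as $J\downarrow J_0$, because (17) acquires a double zero.
- If $\eta\le1$, a constant $\Theta$ would equal its value $2\pi(1-\eta/2)^{-1/2}>2\pi$ at the centre. The enclosed area would then exceed $\pi\eta$ for small $J$. But all the curves lie in the disc $z^2+p_z^2\le\eta$.

Thus (K) applies on every closed annulus within $\max(|\nu|,J_0)<J<\eta/2$.

To transfer this to $\Sigma$, fix $\nu$ and a compact interval of such $J$. Suppose the points of $\Sigma$ with these values which do not lie on the tori just found have area $\mathcal A$ in the variables $(|\xi|,p_\varrho)$. During a small fixed time $t_0$ they sweep out the Liouville measure $\epsilon\mathcal A t_0$. This set is contained in the one swept out in a single return time, which is $O(\epsilon)$, by the exceptional points of a slightly larger annulus. The latter set has measure $o(\epsilon)$. Hence $\mathcal A\to0$.

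*Open curves.* Let $|\nu|<J<J_0$, and choose $s>0$ small. By (16) the orbit reaches a section point with $z=1-s+o(1)$. There $r=z+o(1)$ and

$$\dot r^2=\eta-1+O(\sqrt s)+o(1).$$

In the ball $2V\le\eta$, so (6) gives $\ddot r\ge-2\eta$ for $r\ge1/2$. Thus $\dot r^2$ can lose at most $4\eta s+o(1)$ before $r$ reaches one, and the orbit leaves the ball. Since $\varrho\le\epsilon\sqrt\eta$ in the ball, it does not return to $z=0$ on the way.

*The fractions.* In the variables $(\xi,P)$, the set $\Sigma$ tends to the four-dimensional ball $J=\frac12(|\xi|^2+|P|^2)<\eta/2$. The part with $J<J_0$ has relative volume $(2J_0/\eta)^2=1-F(\eta)$. Integration over $\nu$ shows that the two fractions have lower limits at least $F$ and $1-F$. The two sets of orbits are disjoint, so both fractions converge. ∎

The two values in (1) therefore describe different events. At $1/(4b^2)$ orbits begin to escape, and at $1/(2b^2)$ the regular fraction reaches zero. The upper value is where the equator ceases to be a minimum of the averaged potential $z^2/2+J\Omega$ for $J=\eta/2$, which is what the approximation of [6] detects.

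For the meridian orbits ($\nu=0$) studied in [4, 6], the same proof gives the regular fraction $1-2\sqrt{\eta-1}/\eta$ for $1\le\eta\le2$. Its infinite slope at $\eta=1$ is in keeping with the abrupt onset reported there.

## 4 Quantum mechanical treatment

Let $\hat H$ be obtained from (3) by $\vec p\to-ih\nabla$. It is real and symmetric on smooth functions of compact support, and what follows holds for any of its self-adjoint extensions. Since $\hat H$ is unbounded from below, one must specify which levels the electrons occupy. Theorem 1 suggests a definition.

Fix $b>1$ and a small $\delta>0$. Consider normalized Dirichlet eigenfunctions $\psi_j$ of $2\hat H$, with eigenvalues $\eta_j$, in either of two families.

- **Family I.** The domain is the ellipsoid $1-2V>\delta$. All $\Lambda$ are admitted, and $\eta_j\le1-3\delta$.
- **Family II.** For each integer $\Lambda$ with $\delta\le|M|<1/b$, the domain is the part $U>\delta$ of the lens, and $\eta_j\le\eta_c(M)-3\delta$.

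Let $A_{\rm I}$ and $A_{\rm II}$ be the numbers of these states, including a factor two for spin.

**Theorem 4.** *There are constants $c,C>0$, depending only on $b$ and $\delta$, and smooth compactly supported functions $u_j$ such that, for small $\lambda$,*

$$\|u_j-\psi_j\|+\|(2\hat H-\eta_j)u_j\|\le Ce^{-c/\lambda}.\tag{18}$$

*In the limit $\lambda\to0$ followed by $\delta\to0$, and with $k=\sqrt\beta/b$,*

$$96\lambda^3b^3A_{\rm I}\to1-3\beta+3\beta^{3/2}\arcsin\frac1b,\qquad 96\lambda^3b^3A_{\rm II}\to\frac{(1-k)(1+2k)}{1+k}.\tag{19}$$

*Proof.* For family I put $U=1-2V$ and $\eta_c=1$. By (3) and (7), the quadratic form of $2\hat H$ is in both cases

$$h^2\int Q(\nabla\psi)+\int(\eta_c-U)|\psi|^2,\qquad \delta|v|^2\le Q(v)\le|v|^2 .$$

For family II the gradient is taken in $(\varrho,z)$. In both cases $\nabla U$ is bounded in terms of $b$ and $\delta$.

We follow Agmon's method [12]. Let $\Psi=\gamma\max(2\delta-U,0)$, with $\gamma>0$ so small that $|\nabla\Psi|^2\le\delta/2$. Testing the eigenvalue equation against $e^{2\Psi/h}\psi_j$ gives

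$$h^2\int Q\big(\nabla(e^{\Psi/h}\psi_j)\big)+\int\big[\eta_c-U-\eta_j-Q(\nabla\Psi)\big]e^{2\Psi/h}|\psi_j|^2=0 .$$

Where $U<2\delta$, the bracket is at least $\delta/2$. Elsewhere $\Psi=0$ and the bracket is at least $-1$. It follows that $\psi_j$ and $h\nabla\psi_j$ have norm $O(e^{-\gamma\delta/2h})$ on the set $U\le3\delta/2$.

Put $u_j=\chi(U)\psi_j$, where $\chi$ is smooth, vanishes below $5\delta/4$ and equals one above $3\delta/2$. Then $(2\hat H-\eta_j)u_j=2[\hat H,\chi]\psi_j$ involves only $\psi_j$ and $\nabla\psi_j$ on that set. This proves (18).

The Dirichlet problems are uniformly elliptic, so Weyl's law applies [12]. For family II it is applied in each sector, uniformly for $|M|\ge\delta$, and the sum over $\Lambda$ becomes an integral over $M$. In both cases the number of states is asymptotically $2(2\pi h)^{-3}$ times the phase space volume.

For family I the momenta fill an ellipsoid. For family II they fill an ellipse of area $\pi U/\sqrt{1-r^2}$, and $\int_{-\varrho}^{\varrho}(1-M^2/\varrho^2)\,dM=4\varrho/3$. As $\delta\to0$ the volumes therefore tend to

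$$\frac{4\pi}3\int_{2V<1}\frac{(1-2V)^{3/2}}{1-r^2}\,d^3x\qquad\text{and}\qquad\frac{4\pi}3\int_{2V<1}\frac{1-2V}{\sqrt{1-r^2}}\,d^3x .$$

Substitute $\varrho^2=(1-z^2)s$ and use $\int_{-1}^1(1-z^2)^{3/2}dz=3\pi/8$. The volumes become

$$\frac{\pi^3}2\int_0^{1/b^2}\frac{(1-b^2s)^{3/2}}{1-s}\,ds\qquad\text{and}\qquad\frac{\pi^3}2\int_0^{1/b^2}\frac{1-b^2s}{\sqrt{1-s}}\,ds .$$

These elementary integrals equal $2/3$ times the right sides of (19). With $h=2\lambda b$, Eq. (19) follows. ∎

By (18) and Duhamel's formula, each $u_j$ is stationary under the full Hamiltonian, up to a phase, for times exponentially long in $1/\lambda$. The levels below (8) are in this sense decoupled from the unphysical states.

This agrees with Table (2) of [6], where $b=2$, $\lambda=0.01$ and $\Lambda=0$, so that $E_c=6.25\,\hbar\omega$. The listed states below this energy have mean $\vec l^{\,2}$ smaller than 44. The first listed state with a mean above 1000 lies at $6.25\,\hbar\omega$.

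The number $A_{\rm I}$ is the cluster size at which the Fermi energy reaches the lowest threshold $E_c(0)$. It decreases with the deformation. Eq. (19) gives $\lambda^3A_{\rm I}\approx1.0\cdot10^{-2}$ for $b\to1$, $5.5\cdot10^{-3}$ for $b=1.1$ and $2.1\cdot10^{-4}$ for $b=2$. At fixed $\lambda$, a superdeformed shape thus accommodates about fifty times fewer electrons below the threshold than a sphere does.

## 5 Summary

The empirical line $\lambda E=\hbar\omega/4b^2$ of [6] is the $\Lambda=0$ case of the exact confinement threshold (8). The survival of invariant tori at low angular momentum is governed by the different variable $\kappa=(b^2-1)\lambda E/\hbar\omega$, uniformly in the deformation. Near the spherical shape, regular motion therefore prevails far above the empirical line. For strong deformation the transition occupies the interval $1/4\le\kappa\le1/2$ and has the profile (15), which accounts for the factor of two left open in [6]. The rule that larger clusters require smaller deformation takes the quantitative form (19).

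On the upper side of the line we have proved that the confining tori are lost. We have not proved that the escaping orbits have positive Lyapunov exponents. The profile (15) is a limit for large $b$, and at intermediate deformations Theorem 2 fixes the scale of the transition but not its shape. Theorem 4 counts the levels on which a shell analysis can be based; the size of the shell correction energy itself is not determined here.

## References

[1] W. A. de Heer, Rev. Mod. Phys. **65** (1993) 611; M. Brack, ibid. 677.

[2] S. G. Nilsson, Mat. Fys. Medd. Dan. Vid. Selsk. **29** (1955) no. 16.

[3] K. Clemenger, Phys. Rev. B **32** (1985) 1359.

[4] W. D. Heiss and R. G. Nazmitdinov, *Classical analysis of phenomenological potentials for metallic clusters*, arXiv:cond-mat/9408006.

[5] W. D. Heiss, R. G. Nazmitdinov and S. Radu, arXiv:nucl-th/9409025, Sect. 6.

[6] W. D. Heiss and R. G. Nazmitdinov, *Electronic shell structure of large metallic clusters in the modified harmonic oscillator*, arXiv:cond-mat/9712167.

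[7] A. G. Magner, I. S. Yatsyshyn, K. Arita and M. Brack, arXiv:1012.0832; K. Arita, arXiv:1603.04316.

[8] *Single particle in a reflection-asymmetric potential*, arXiv:1711.07799, Sect. 4.

[9] V. I. Arnold, Russ. Math. Surveys **18**:6 (1963) 85.

[10] C. C. Conley, SIAM J. Appl. Math. **16** (1968) 732; J. Moser, Commun. Pure Appl. Math. **11** (1958) 257.

[11] J. Pöschel, Commun. Pure Appl. Math. **35** (1982) 653; V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993); V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Sect. 6.3.

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999).
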